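\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathsf m}
\newcommand{\vv}{\mathsf v}
\newcommand{\BB}{\mathsf B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Stable multiple layers for degenerate wells]{Stable multiple layers over Lawson cones and the failure of multiplicity one for the Allen--Cahn equation with degenerate wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Allen--Cahn equation with potential $(1-u^2)^p$, $2<p<6$, we construct entire solutions whose blow-down is a Lawson cone, or a hyperplane, with any multiplicity $k$. We determine the dimension at which these solutions pass from infinite Morse index to stability. On closed manifolds we obtain solutions with bounded energy and Morse index that converge with multiplicity $k$ to an unstable minimal hypersurface, for an open set of positively curved metrics. Thus multiplicity one under an index bound, a theorem for $p=2$, fails for every slightly larger exponent.
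\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns solutions with several transition layers to the Allen--Cahn equation
\begin{equation}\label{AC}
\Delta u+u(1-u^2)^{p-1}=0,\qquad |u|<1 .
\end{equation}
Its energy density is $e(u)=\frac12|\nabla u|^2+W(u)$, where $W(u)=\frac1{2p}(1-u^2)^p$. The classical case is $p=2$. For $p>2$ the wells $\pm1$ are degenerate; see \cite{DFV}. In one dimension there is an odd increasing solution $g$ joining the wells, with energy $\sigma=\int_\R g'^2$. The Morse index of $u$ is the index of
\[
Q_u(\psi)=\int|\nabla\psi|^2+W''(u)\psi^2
\]
on compactly supported functions, and $u$ is stable if its index is zero.

Let us recall what is known for $p=2$. The work on De Giorgi's conjecture, see \cite{Sa,dPKW}, has recently led to the classification of stable solutions in $\R^3$ \cite{CFFFS,L1} and in $\R^7$ \cite{OAI}. From dimension eight on, there are stable solutions with one layer asymptotic to a minimal cone \cite{PW}. Solutions with several layers are governed by a Jacobi--Toda system \cite{dPKWY}. Using this system, Agudelo, Kowalczyk and Rizzi \cite{AKR} built solutions with two layers near the Lawson cone
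\[
C_{m,n}=\{(x,x')\in\R^m\times\R^n:(n-1)|x|^2=(m-1)|x'|^2\}.
\]
They suggested that such solutions should have finite Morse index. However, the multiple layers later studied by Agudelo and Rizzi \cite{AR} have infinite index.

This reflects a general principle: an index bound tends to force multiplicity one. Building on \cite{WW}, Chodosh and Mantoulidis \cite{CM} proved that limits of solutions with bounded energy and index have multiplicity one on closed three-manifolds whose metric is bumpy or has positive Ricci curvature. Entire solutions of finite index have Euclidean energy growth \cite{G1}, and their blow-downs have multiplicity one in dimensions $4$ to $10$ \cite{L2}. The exceptions that we know of in higher dimensions have a hyperplane as blow-down \cite{AdPW,G2}.

We show that this principle depends on the nondegeneracy of the wells, and that it is lost under an arbitrarily small change of the exponent. Throughout,
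\[
2<p<6,\qquad q=\frac{2p}{p-2}>3,\qquad \alpha=\frac2{q+1}<\frac12 .
\]
Two layers at distance $D$ now attract with a force of order $D^{-q}$. The Jacobi--Toda equation on a minimal hypersurface $\Sigma$ becomes
\begin{equation}\label{JT}
JH=H^{-q},\qquad J=\Delta_\Sigma+V,\qquad V=|A_\Sigma|^2+\mathrm{Ric}(\nu_\Sigma,\nu_\Sigma).
\end{equation}
Unlike its exponential counterpart, it contains no small parameter.

The relative positions of $k\ge2$ layers are given by the vector $\mathbf c$, with $c_1<\dots<c_k$, that minimises
\begin{equation}\label{cmin}
\frac12\sum_{j=1}^kc_j^2+\frac1{q-1}\sum_{j=1}^{k-1}(c_{j+1}-c_j)^{1-q}.
\end{equation}
Let $B$ be the Hessian at $\mathbf c$ of the second term, and let $\mu=\mu(p,k)$ be its largest eigenvalue. We shall see that $\mu\ge q$, with equality for $k=2$.

In $\R^{N+1}$ we consider two cones $C$.
\begin{itemize}
\item $C$ is a hyperplane and $N\ge2$. We set $\Sigma=C$ and $\lambda=0$, and the symmetry group is $O(N)$.
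\item $C=C_{m,n}$, with $m,n\ge3$ and $m+n=N+1\ge8$. Then $\Sigma$ is one of the two smooth area-minimising hypersurfaces of Hardt and Simon \cite{HS} asymptotic to $C$. We set $\lambda=N-1$, and the group is $O(m)\times O(n)$.
\end{itemize}
Put $\Gamma=\lambda+\alpha(N-2+\alpha)$. The relevant condition on the dimension is
\begin{equation}\label{cond}
\lambda+\mu\,\Gamma<\frac{(N-2)^2}4 .
\end{equation}
The left side is affine in $N$. Hence, for given $p$ and $k$, \eqref{cond} holds for all large $N$.

\begin{theorem}\label{thJT}
Equation \eqref{JT} has a smooth positive invariant solution on $\Sigma$ with $|y|^2H(y)^{-q-1}\to\Gamma$ as $|y|\to\infty$. If \eqref{cond} holds, $H$ can be chosen so that, for some $\eta_0>0$,
\begin{equation}\label{strict}
\int_\Sigma\Big(V+\mu H^{-q-1}+\frac{\eta_0}{1+|y|^2}\Big)\vartheta^2\le\int_\Sigma|\nabla\vartheta|^2
\qquad\text{for all }\vartheta\in C_c^1(\Sigma).
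\end{equation}
\end{theorem}

Our main result on entire solutions is the following.

\begin{theorem}\label{thE}
Let $2<p<6$ and $k\ge2$, and let $C$ and $\Sigma$ be as above. For every small $\eps>0$, equation \eqref{AC} has a smooth invariant solution $u_\eps$ in $\R^{N+1}$ such that:
\begin{enumerate}
\item[(i)] its zero set consists of $k$ disjoint normal graphs over $\eps^{-1}\Sigma$;
\item[(ii)] its blow-down is $C$ with multiplicity $k$, that is, for $\varphi\in C_c(\R^{N+1})$,
\[
\lim_{r\to\infty}r^{-N}\int e(u_\eps)\,\varphi(x/r)\,dx=k\sigma\int_C\varphi ;
\]
\item[(iii)] it is stable if \eqref{cond} holds, and it has infinite Morse index if the opposite strict inequality holds.
\end{enumerate}
\end{theorem}

Take, for instance, the polynomial potential $(1-u^2)^4$ and $k=2$, so that $\mu=4$ and $\alpha=2/5$. The doubled Lawson cones are then stable exactly when $m+n\ge31$. The doubled hyperplane is stable exactly from $\R^{10}$ on, a dimension in which \cite{L2,G1} exclude this for $p=2$. As $p\downarrow2$ the threshold for Lawson cones tends to infinity, in agreement with \cite{AR}.

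The same construction applies on a closed manifold $M^{N+1}$, $N\ge2$, to
\begin{equation}\label{ACe}
\eps^2\Delta u+u(1-u^2)^{p-1}=0 .
\end{equation}

\begin{theorem}\label{thC}
Let $2<p<6$ and $k\ge2$. Let $\Sigma\subset M$ be a closed, connected, embedded, two-sided minimal hypersurface, which separates $M$ if $k$ is odd. Suppose that \eqref{JT} has a smooth solution $H>0$ such that $J+\mu'H^{-q-1}$ is invertible for every eigenvalue $\mu'$ of $B$. Then, for every small $\eps>0$, \eqref{ACe} has a solution $u_\eps$ whose zero set consists of $k$ graphs converging to $\Sigma$, and
\[
\Big(\frac\eps2|\nabla u_\eps|^2+\frac1\eps W(u_\eps)\Big)d\mathrm{vol}\rightharpoonup k\sigma\,\mathcal H^N|_\Sigma,
\qquad
\mathrm{ind}(u_\eps)\le k\cdot\mathrm{ind}\big(-J-\mu H^{-q-1}\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $2<p<6$ and $N,k\ge2$. Every $C^\infty$ neighbourhood of the round metric on $S^{N+1}$ contains a nonempty open set of metrics for which \eqref{ACe} has solutions of bounded energy and bounded Morse index converging with multiplicity $k$ to an unstable nondegenerate minimal hypersphere. In particular, this happens for some bumpy metrics of positive sectional curvature.
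\end{corollary}

Some comments are in order. The scheme of the proof is the infinite dimensional Lyapunov--Schmidt reduction of \cite{PR,dPKW,dPKWY,AKR}. Power-law interactions for degenerate wells were found in one dimension by Bethuel and Smets \cite{BS}. A similar equation governs the two-sheeted nonlocal minimal surfaces of \cite{DdPW}. The comparison argument for \eqref{JT} goes back to Joseph and Lundgren \cite{JL}, and the reduction of $Q_u$ to a form on the layers is in the spirit of \cite{WW,CM}.

The degeneracy causes two difficulties. First, a sum of heteroclinics is not a usable approximation. We replace it by periodic orbits between the layers, and by a boundary blow-up solution as in \cite{LN} far from them. Second, the linearised operator has no spectral gap, so we rely on barriers and Hardy inequalities.

The results have limits. The bound $p<6$ is used to estimate error terms, and larger exponents are not treated. Part (iii) of Theorem \ref{thE} is sharp for the solutions built here. We do not prove that \eqref{cond} is necessary for an arbitrary stable solution with the same blow-down.

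Section \ref{s2} collects the geometric facts, and Section \ref{s3} proves Theorem \ref{thJT}. The approximate solution is built in Section \ref{s4} and corrected to an exact one in Section \ref{s5}. Section \ref{s6} treats the Morse index. Section \ref{s7} computes the energy and concludes the proofs.

\section{Minimal hypersurfaces and their Jacobi operator}\label{s2}

\subsection{The two settings}
We treat two cases together.
\begin{itemize}
\item[(E)] $M=\R^{N+1}$, $\Sigma$ is as in Theorem \ref{thJT}, and $\varrho(x)=(1+|x|^2)^{1/2}$. All functions are invariant, except for test functions.
\item[(C)] $M$, $\Sigma$ and $H$ are as in Theorem \ref{thC}, and $\varrho=1$.
\end{itemize}
We write $f\asymp f'$ if $f/f'$ lies between two positive constants. For a ball $\mathsf D$, let $|f|_{i;\mathsf D}$ be the $C^{i,\tau}$ norm of $f$ after rescaling $\mathsf D$ to unit radius. The small exponent $\tau>0$ will be fixed in Section \ref{s5}. For functions on $\Sigma$ we set
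\[
\|a\|_{i,\gamma}=\sup_{y\in\Sigma}\varrho(y)^{-\gamma}|a|_{i;B_{c\varrho(y)}(y)},
\]
where $c>0$ is small and fixed.

In case (E) put $d=(N-2)/2$ and $\gamma_+=-d+\sqrt{d^2-\lambda}$. The following facts are clear for the hyperplane. For Lawson cones they come from \cite{HS} and are collected in \cite[Section 2]{AKR}.

Outside a ball, $\Sigma$ is a normal graph over $C$ of a function that decays together with its derivatives. Invariant functions depend only on the arc length $s\ge0$ of the generating curve, and $s/|y|\to1$ at infinity. On such functions $\Delta_\Sigma=\cA^{-1}\partial_s(\cA\,\partial_s)$, where, as $s\to\infty$,
\begin{equation}\label{asy}
\frac{\cA'}{\cA}=\frac{N-1}s+O(s^{-2}),\qquad V=\frac\lambda{s^2}+O(s^{-3}).
\end{equation}
There is a positive invariant Jacobi field $\zeta$, and $s^{-\gamma_+}\zeta$ has a positive limit. We shall use the identity
\begin{equation}\label{wr}
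\big(\cA\zeta^2(w/\zeta)'\big)'=\cA\zeta\,Jw .
\end{equation}

\subsection{A Hardy inequality}

\begin{lemma}\label{hardy}
In case (E), assume $d^2>\lambda$. There are positive invariant functions $\zeta_1$ and $\mathcal P$ such that $J\zeta_1+\mathcal P\zeta_1=0$, $s^2\mathcal P\to d^2-\lambda$, and $(\zeta/\zeta_1)'>0$ for $s>0$. Moreover,
\[
\int_\Sigma(V+\mathcal P)\vartheta^2\le\int_\Sigma|\nabla\vartheta|^2\qquad\text{for all }\vartheta\in C^1_c(\Sigma).
\]
\end{lemma}

\begin{proof}
Set
\[
\zeta_1(s)=\zeta(s)\int_s^\infty\frac1{\cA\zeta^2}(s')\int_0^{s'}\cA\zeta\varrho^{-d-2}\,ds''\,ds' .
\]
The integral converges because $d+\gamma_+>0$. By \eqref{wr} and \eqref{asy}, $J\zeta_1=-\varrho^{-d-2}$ and $s^d\zeta_1\to(d+\gamma_+)^{-2}=(d^2-\lambda)^{-1}$. Take $\mathcal P=\varrho^{-d-2}/\zeta_1$. The inequality follows from the existence of the positive solution $\zeta_1$.
\end{proof}

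\section{The Jacobi--Toda equation}\label{s3}

\subsection{The positions of the layers}
The function \eqref{cmin} is strictly convex and proper on $\{c_1<\dots<c_k\}$. Its unique minimiser solves
\begin{equation}\label{EL}
c_j=(c_j-c_{j-1})^{-q}-(c_{j+1}-c_j)^{-q},
\end{equation}
where terms containing $c_0$ or $c_{k+1}$ are omitted. Put $\iota_j=q(c_{j+1}-c_j)^{-q-1}$ for $1\le j<k$, and $\iota_0=\iota_k=0$. Then
\[
(B\mathbf a)_j=\iota_{j-1}(a_j-a_{j-1})+\iota_j(a_j-a_{j+1}).
\]
Thus $B\ge0$, constants lie in its kernel, and $B\mathbf c=q\mathbf c$. Hence $\mu\ge q$, with equality if $k=2$. Conjugating by $\mathrm{diag}((-1)^j)$ and applying the Perron--Frobenius theorem, we find $e_1,\dots,e_k>0$ with
\begin{equation}\label{PF}
\iota_{j-1}(e_{j-1}+e_j)+\iota_j(e_j+e_{j+1})=\mu e_j .
\end{equation}

\subsection{Proof of Theorem \ref{thJT}}
For $\Lambda>0$, let $H$ be the solution of \eqref{JT} that is regular at $s=0$ and has $H(0)=\Lambda\zeta(0)$. By \eqref{wr}, $H/\zeta$ is increasing. So $H\ge\Lambda\zeta$, and $H$ exists for all $s$.

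Write $H=s^\alpha w(t)$ with $t=\log s$. By \eqref{asy},
\[
\ddot w+2(d+\alpha)\dot w+\Gamma w-w^{-q}=O(e^{-t})(w+|\dot w|).
\]
The function $\mathcal E=\frac12\dot w^2+\frac\Gamma2w^2+\frac1{q-1}w^{1-q}$ satisfies $\dot{\mathcal E}\le-2(d+\alpha)\dot w^2+Ce^{-t}\mathcal E$. Therefore $(w,\dot w)$ stays in a compact subset of $\{w>0\}$, and $\int^\infty\dot w^2<\infty$. Every limit of translates of $w$ is then a constant solution of the limiting equation, so $w^{-q-1}\to\Gamma$. In particular $H\asymp\varrho^\alpha$, and $\|H\|_{2,\alpha}<\infty$ by Schauder estimates.

Assume now \eqref{cond}. Choose $\Gamma_1>\Gamma$ with $\mu\Gamma_1<d^2-\lambda$, and define $\underline H$ by $\underline H^{-q-1}=\Gamma_1s^{-2}$. There are $s_0,\eta>0$ such that
\[
J\underline H\le\underline H^{-q}\quad\text{and}\quad\mu\underline H^{-q-1}\le(1-\eta)\mathcal P\qquad\text{for }s\ge s_0 .
\]
We have $H\ge\Lambda\zeta$ and $(H/\zeta_1)'\ge\Lambda(\zeta/\zeta_1)'$. Hence we can take $\Lambda$ so large that $\mu H^{-q-1}\le(1-\eta)\mathcal P$ on $[0,s_0]$, and that $f=H-\underline H$ satisfies $f(s_0)>0$ and $(f/\zeta_1)'(s_0)>0$.

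As long as $f>0$, convexity gives $Jf\ge-q\underline H^{-q-1}f\ge-\mathcal Pf$. This says that $\cA\zeta_1^2(f/\zeta_1)'$ is nondecreasing. Hence $f>0$ for all $s\ge s_0$, and $\mu H^{-q-1}\le(1-\eta)\mathcal P$ everywhere. Since $\mathcal P\asymp\varrho^{-2}$, Lemma \ref{hardy} yields \eqref{strict}. \qed

\subsection{The linearised system}

\begin{lemma}\label{inv}
In both cases, for $\gamma>0$, the operator $\mathbf a\mapsto J\mathbf a+H^{-q-1}B\mathbf a$ has a linear right inverse $\mathcal G$ with $\|\mathcal G\mathbf f\|_{2,\gamma}\le C\|\mathbf f\|_{0,\gamma-2}$. If a sequence $\mathbf f_i$ is bounded in this norm and converges locally uniformly to $\mathbf f$, then $\mathcal G\mathbf f_i\to\mathcal G\mathbf f$ in $C^2_{loc}$.
\end{lemma}

\begin{proof}
Diagonalising $B$, we must solve $Ja+\mu'H^{-q-1}a=f$ with $\mu'\ge0$. In case (C) this is the hypothesis. In case (E) take the regular solution with $a(0)=0$. In the variable $t=\log s$,
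\[
\ddot a+(2d+o(1))\dot a+(\lambda+\mu'\Gamma+o(1))a=s^2f .
\]
The limiting characteristic roots have nonpositive real part. Gronwall's inequality gives $|a|\le C\varrho^\gamma\|f\|_{0,\gamma-2}$, and Schauder estimates give the full bound. The last assertion follows from compactness and uniqueness.
\end{proof}

\section{The approximate solution}\label{s4}

\subsection{Fermi coordinates}
From now on we dilate $M$ by $\eps^{-1}$, so that the equation is \eqref{AC} in both cases. We keep the symbols $\Sigma$, $V$, $J$ for the dilated objects. We replace $H$ by $\eps^{-\alpha}H(\eps\,\cdot)$, which again solves \eqref{JT}. Set
\[
R=\eps^{-1}\varrho(\eps\,\cdot)\ge\eps^{-1},\qquad\ell=R^\alpha,\qquad\delta=\ell/R .
\]
Then $H\asymp\ell$ and $\ell^{-q}=\ell R^{-2}$. Also $\delta\ell=R^{2\alpha-1}$ is small, because $p<6$. The norms $\|\cdot\|_{i,\gamma}$ are now defined with $R$ in place of $\varrho$. Lemma \ref{inv} remains valid, with a constant independent of $\eps$.

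Fermi coordinates $(y,z)$ exist in a tube $|z|<c_0R(y)$, in which $R\asymp R(y)$. In the tube,
\begin{equation}\label{fermi}
\Delta=\partial_z^2-H_z\partial_z+\Delta_z,\qquad H_z=Vz+O(z^2R^{-3}),\qquad
\partial_z\Delta_z=O(R^{-1})\nabla_y^2+O(R^{-2})\nabla_y .
\end{equation}
Here $H_z$ and $\Delta_z$ are the mean curvature and the Laplacian of the parallel hypersurfaces, and $\Delta_0=\Delta_\Sigma$. These expansions can be differentiated. In formulas on $\Sigma$, in cutoffs in $z$, and in integrals in $z$, we evaluate $R$ at $y$.

\subsection{The one-dimensional profiles}
Put $\beta=2/(p-2)$, so that $q=2\beta+2$, and write $\ang t=1+|t|$. For small $P\ge0$, let $G_P$ be the odd solution of $G''=W'(G)$ with $G'(0)>0$ and
\[
\tfrac12G'^2=W(G)-P .
\]
Thus $G_0=g$. For $P>0$, $G_P$ increases up to a time $T=T(P)$ and is symmetric about $T$. Let $Y_P=\partial_PG_P$. Differentiating the first integral gives
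\begin{equation}\label{wron}
G_P'Y_P'-G_P''Y_P=-1 .
\end{equation}

\begin{lemma}\label{prof}
There are constants $c_*,\kappa,\theta_1>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $1-g(t)=c_*t^{-\beta}(1+O(t^{-\theta_1}))$ as $t\to\infty$, and $2^{p-1}c_*^{p-2}=\beta(\beta+1)$.
\item[(ii)] For $0\le t\le\frac32T$ we have $1-G_P\asymp\ang t^{-\beta}$ and $|\partial_t^i\partial_P^j(1-G_P)|\le C_{ij}\ang t^{-\beta-i+jq}$.
\item[(iii)] For $0\le t\le T$ we have $Y_P\le0$ and $G_P'+T^{-q-1}|Y_P|\asymp\ang t^{-\beta-1}$.
\item[(iv)] For large $D$, the equation $2T(P)=D$ defines $P=\mathsf P(D)=\kappa D^{-q}(1+O(D^{-\theta_1}))$.
\end{enumerate}
The expansions in (i) and (iv) can be differentiated four times.
\end{lemma}

\begin{proof}
Part (i) follows by integrating $g'=\sqrt{2W(g)}$.

Let $v_P=1-G_P(T)$. Then $P=\frac{2^{p-1}}pv_P^p(1+O(v_P))$, and for $v_P\le v\le\frac12$,
\[
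W(1-v)-P=\tfrac{2^{p-1}}p(v^p-v_P^p)(1+O(v)).
\]
In $T=\int_{v_P}^1(2W(1-v)-2P)^{-1/2}dv$ substitute $v=v_P\xi$. Since $\int_1^\infty(\xi^p-1)^{-1/2}d\xi<\infty$, we obtain
\begin{equation}\label{T}
T=cP^{-1/q}(1+O(P^{\theta'}))\qquad\text{for some }c,\theta'>0 .
\end{equation}

Let $t_1<T$ be the time at which $W(G_P)=2P$. On $[0,t_1]$ we have $W(G_P)\le G_P'^2\le2W(G_P)$. Hence $g(t/\sqrt2)\le G_P(t)\le g(t)$ and $G_P'\asymp\ang t^{-\beta-1}$ there, and $t_1\asymp T$. By monotonicity and symmetry, $1-G_P\asymp\ang t^{-\beta}$ on $[0,\frac32T]$. Therefore $|W^{(i)}(G_P)|\le C\ang t^{i\beta-q}$, and the equation gives (ii) for $j=0$.

By \eqref{wron}, $Y_P=-G_P'\int_0^tG_P'^{-2}\le0$ on $[0,T)$. This gives $|Y_P|+\ang t|Y_P'|\le C\ang t^{\beta+2}$ on $[0,t_1]$. The bound extends to $[t_1,\frac32T]$, because there $Y_P''=O(T^{-2})Y_P$. This proves (ii) for $j=1$. For $j\ge2$, by induction, $\partial_P^jG_P$ solves the linearised equation with right side $O(\ang t^{-\beta-2+jq})$. Variation of constants with $G_P'$ and $Y_P$ gives (ii).

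On $[t_1,T]$, \eqref{wron} and (ii) imply $G_P'T^{\beta+1}+|Y_P|T^{-\beta-2}\ge c$. This completes (iii).

Finally, $G_P'(T)=0$ and $|G_P''(T)|\asymp T^{-\beta-2}$. Implicit differentiation and (ii) give $|\partial_P^jT|\le C_jTP^{-j}$. By interpolation, \eqref{T} can be differentiated, with a smaller $\theta'$. Inverting it gives (iv).
\end{proof}

\subsection{The profile far from $\Sigma$}
Let $\mathsf d=\mathrm{dist}(\cdot,\Sigma)$.

\begin{lemma}\label{outer}
The equation $\Delta v=2^{p-1}v^{p-1}$ has a solution in $M\setminus\Sigma$ with $v\asymp\mathsf d^{-\beta}$. In the tube, $v=c_*|z|^{-\beta}(1+O(|z|/R))$. The upper bound and the expansion can be differentiated at the scale $\mathsf d$.
\end{lemma}

\begin{proof}
The statement is invariant under dilation, so we take $\eps=1$. Put $\xi=|z|/R(y)$ and $v^\pm=c_*|z|^{-\beta}(1\pm\Lambda\xi)$, with $\Lambda\ge1$. By \eqref{fermi},
\[
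\Delta v^\pm=2^{p-1}c_*^{p-1}|z|^{-\beta-2}\Big(1\pm\frac{\beta-1}{\beta+1}\Lambda\xi+O(\Lambda\xi^2)\Big).
\]
So there is $\xi_0>0$, independent of $\Lambda$, such that in $\{\xi\le\xi_0\}$ the function $v^+$ is a supersolution and $\max(v^-,0)$ is a subsolution.

Let $\tilde{\mathsf d}\asymp\mathsf d$ be a regularised distance. For large $C_1$, $C_1\tilde{\mathsf d}^{-\beta}$ is a supersolution in $M\setminus\Sigma$. Take $\Lambda$ so large that $v^-<0$ and $v^+>C_1\tilde{\mathsf d}^{-\beta}$ on $\{\xi=\xi_0\}$. Then $\max(v^-,0)$, extended by zero, and $\min(v^+,C_1\tilde{\mathsf d}^{-\beta})$, extended by $C_1\tilde{\mathsf d}^{-\beta}$, are ordered global barriers. Let $v$ be the minimal solution between them.

It remains to bound $v$ from below outside $\{\xi\le1/(2\Lambda)\}$. There $\mathsf d\asymp R$ and $\Delta v=O(R^{-2})v$. Each such point is joined to $\{\xi=1/(2\Lambda)\}$ by a bounded chain of balls of radius comparable with $R$, so Harnack's inequality applies. The derivative bounds are interior estimates.
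\end{proof}

\subsection{The approximation and its error}
Fix an even cutoff $\chi$, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Fix a smooth function $\chi_+$, with $0\le\chi_+\le1$, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. Let $\theta>0$ satisfy
\[
4\theta<1-2\alpha,\qquad2\theta<\min(\theta_1,\beta),
\]
and be small enough for Lemma \ref{bar} below.

With $\kappa_*=(\kappa/\sigma)^{1/(q+1)}$, the layers will be placed at $z=h_j(y)$, where
\[
\mathbf h=\kappa_*\mathbf cH+\mathbf a,\qquad\mathbf a\in\mathcal B:=\{\|\mathbf a\|_{2,\alpha-\tau}\le1\}.
\]
In what follows $\eps$ is small, and constants do not depend on $\eps$ or $\mathbf a$. We have $|\nabla h_j|\le C\delta$, $|\nabla^2h_j|\le C\ell R^{-2}$ and $D_j:=h_{j+1}-h_j\asymp\ell$. Put $P_j=\mathsf P(D_j)\asymp\ell R^{-2}$ for $1\le j<k$, and $P_0=P_k=0$.

The graphs $z=\frac12(h_j+h_{j+1})$ cut the tube into $k$ \emph{cells}. In the $j$-th cell we write $t=z-h_j$ and set
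\[
U^{in}=(-1)^{j-1}\Phi,\qquad\Phi=\chi_+(t)\,G_{P_j}(t)+(1-\chi_+(t))\,G_{P_{j-1}}(t).
\]
Since $G_{P_j}$ is odd and $G_{P_j}(t)=G_{P_j}(D_j-t)$, the formulas of two adjacent cells agree near their common boundary. We regard $\Phi$ as a function of $(y,t)$.

Let $U^{out}=\pm(1-v)$, with the sign that $U^{in}$ has on the corresponding side of the tube. The separation hypothesis makes this choice consistent. With $L=R^{1-\theta}$, define
\[
U=\chi(z/L)\,U^{in}+(1-\chi(z/L))\,U^{out}.
\]

Let $\omega$ be $1$ plus the distance to the union of the graphs of the $h_j$. In a cell, $\omega\asymp\ang t$, and everywhere $\omega\le CR$. We write $f=O_i(\mathsf w)$ if $|f|_{i;B_{c\omega(x)}(x)}\le C\mathsf w(x)$ for all $x$. For functions on $\Sigma$, we write $f=\mathcal O(\mathsf w)$ if $|f|_{0;B_1(y)}\le C\mathsf w(y)$ for all $y$. The relative size of the error is measured by
\[
\mm=\min\{R^{-\theta},\,R^{\theta-2}(\ell+\omega)^2\}.
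\]
Where $\omega\le C\ell$, $\mm$ is comparable with $\mm_0:=R^\theta\delta^2$.

Finally, fix $c_1>0$ with $8c_1\ell\le D_j$ for all $j$, and set
\[
\chi_j=\chi\Big(\frac{z-h_j}{c_1\ell}\Big),\qquad Z_j=\chi_j\,g'(z-h_j),\qquad S(u)=\Delta u-W'(u).
\]

\begin{lemma}\label{err}
We have $1-U^2\asymp\omega^{-\beta}$, $1-U^2=O_2(\omega^{-\beta})$, and $S(U)=O_0(\mm\,\omega^{-\beta-2})$. Moreover,
\begin{equation}\label{proj}
(-1)^j\int S(U)Z_j\,dz=\sigma Jh_j+P_j-P_{j-1}+\mathcal O\big(\ell R^{-2}(\ell^{-1}+\delta\ell)\big).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $U$ follow from Lemmas \ref{prof} and \ref{outer}. By Lemma \ref{prof}(ii), where $|t|\le C\ell$,
\begin{equation}\label{Phig}
|\partial_t^i(\Phi-g)|\le C\omega^{-\beta-i}(\omega/\ell)^q .
\end{equation}
In the $j$-th cell, \eqref{fermi} gives
\begin{equation}\label{Sin}
(-1)^{j-1}S(U^{in})=\big(\Phi_{tt}-W'(\Phi)\big)-(Jh_j)\Phi_t-Vt\,\Phi_t+|\nabla h_j|^2\Phi_{tt}+\mathcal R,
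\end{equation}
with
\[
\mathcal R=O_0\Big(\frac{(\ell+\omega)^3}{R^3}\,\omega^{-\beta-2}+\frac\ell{R^2}\,\omega^{-\beta-1}\min\{1,(\omega/\ell)^q\}\Big).
\]
The first part of $\mathcal R$ comes from $H_z-Vz$ and $\Delta_z-\Delta_\Sigma$. The second contains the terms in which $P_j$ or $P_{j-1}$ is differentiated; here we use $R|\nabla P_j|+R^2|\nabla^2P_j|\le CP_j$. The first bracket in \eqref{Sin} is $O_0(\ell R^{-2})$ and vanishes for $|t|\ge1$. Hence $S(U^{in})=O_0((\ell+\omega)^2R^{-2}\omega^{-\beta-2})$.

Where $L\le|z|\le2L$, Lemmas \ref{prof}(i) and \ref{outer} give
\[
U^{in}-U^{out}=O_2\big((\ell/L+L^{-\theta_1}+L/R)L^{-\beta}\big)=O_2(R^{-\theta}\omega^{-\beta}).
\]
Outside $\{|z|<L\}$ we have $S(U^{out})=O_0(v^p)=O_0(R^{-\theta}\omega^{-\beta-2})$. This proves the bound on $S(U)$.

To prove \eqref{proj}, multiply \eqref{Sin} by $Z_j$ and integrate. The first integral of $G_P$ gives
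\[
\int_{-1}^1\big(\Phi_{tt}-W'(\Phi)\big)\Phi_t\,dt=P_{j-1}-P_j,
\]
and replacing $\Phi_t$ by $g'$ changes this by $\mathcal O(\ell^{-2q})$. By \eqref{Phig} and $\int g''Z_j=0$,
\[
\int\Phi_tZ_j=\sigma+\mathcal O(\ell^{1-q}),\qquad\int t\,\Phi_tZ_j=\mathcal O(1),\qquad\int\Phi_{tt}Z_j=\mathcal O(\ell^{-q}\log\ell).
\]
Also $\int\mathcal RZ_j=\mathcal O(\delta^3+\ell^{2-q}R^{-2})$. Since $\delta^3=\ell R^{-2}\cdot\delta\ell$, \eqref{proj} follows.
\end{proof}

\section{The Lyapunov--Schmidt reduction}\label{s5}

\subsection{A barrier}
Let $\cL=\Delta-W''(U)$ and $\vv=1-U^2$. Set
\[
\BB_1=R^{-\theta}\vv,\qquad\BB_2=R^{\theta+2\alpha-2}\vv+R^{\theta-2}\vv^{3-p},\qquad\BB=\min(\BB_1,\BB_2).
\]
Since $\vv^{3-p}\asymp\omega^{2-\beta}$, we have $\BB\asymp\mm\,\omega^{-\beta}$. For a constant $\omega_1$, put $\cZ(t)=\chi(t/\omega_1)$ and $\cZ_j=\cZ(z-h_j)$.

\begin{lemma}\label{bar}
If $\theta$ is small, there are $\omega_1,K,c>0$ with the following property. At every point where $\BB=\BB_i$, and for $\theta'\in\{0,\theta\}$,
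\[
\Big(\cL-K\sum_j\cZ_j\Big)(R^{\theta'}\BB_i)\le-c\,\omega^{-2}R^{\theta'}\BB_i .
\]
\end{lemma}

\begin{proof}
We have $\Delta\vv=2U^2\vv^{p-1}-2|\nabla U|^2-2US(U)$ and $\vv^{p-2}\asymp\omega^{-2}$. Let $\eta$ denote any quantity that is uniformly small when $\omega\ge\omega_1/2$, $\omega_1$ is large and $\eps$ is small. By Lemma \ref{err},
\[
\Delta\vv=(2+\eta)\vv^{p-1},\qquad W''(U)=(2p-2+\eta)\vv^{p-2}.
\]
Hence $\cL\vv=-(2p-4+\eta)\vv^{p-1}$. Multiplying $\vv$ by $R^{-\theta}$ produces additional terms of relative size $O(\theta)\omega^{-2}$, which are harmless for small $\theta$. This treats $\BB_1$.

If $\BB=\BB_2$, then $\omega\le CL$. There $|\nabla U|^2\le(1+\eta)2W(U)$, by the first integral of $G_P$ and the expansion of $v$. So $|\nabla\vv|^2\le(\frac4p+\eta)\vv^p$, and
\[
\cL\vv^{3-p}\le(p-2)\Big(-4+\frac{4\max(p-3,0)}p+\eta\Big)\vv\le-c\,\omega^{-2}\vv^{3-p}.
\]
The powers of $R$ in $\BB_2$ contribute only $O(\omega/R)\,\omega^{-2}$ in relative size.

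Finally, where $\omega\le\omega_1/2$ we have $\sum_j\cZ_j=1$. It suffices to take $K$ large.
\end{proof}

\subsection{The linear problem}
Define
\[
\|\phi\|_X=\sup_x\frac{|\phi|_{2;B_{c\omega}(x)}}{\BB(x)},\qquad
\|f\|_Y=\sup_x\frac{\omega(x)^2|f|_{0;B_{c\omega}(x)}}{\BB(x)},\qquad
\pi_j\phi=\int\phi Z_j\,dz .
\]
For $s\in[0,1]$, let
\[
\cL_s\phi=\cL\phi-\sum_j\cZ_j\big((1-s)K\phi+s\,\pi_j\phi\big).
\]

\begin{lemma}\label{liou}
Let $s\in[0,1]$. Suppose that $|\phi(y,t)|\le C\ang t^{-\beta}$ in $\R^N\times\R$, and that
\[
\Delta\phi-W''(g(t))\phi=\cZ(t)\big((1-s)K\phi+s\,b\big),\qquad b(y)=\int\phi g'\,dt .
\]
Then $\phi=0$.
\end{lemma}

\begin{proof}
Since $g'>0$, the operator $-\partial_t^2+W''(g)$ is nonnegative. So, for $\xi\ne0$,
\[
\mathcal D_\xi=-\partial_t^2+W''(g)+(1-s)K\cZ+|\xi|^2
\]
has an inverse with a positive, exponentially decaying kernel, which depends smoothly on $\xi$. Take the Fourier transform in $y$. As distributions on $\{\xi\ne0\}$,
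\[
\hat\phi=-s\,\hat b\,\mathcal D_\xi^{-1}\cZ,\qquad\text{and hence}\qquad\Big(1+s\int g'\mathcal D_\xi^{-1}\cZ\Big)\hat b=0 .
\]
Thus $\hat\phi$ is supported at $\xi=0$. Being bounded, $\phi$ does not depend on $y$.

We may assume $b\ge0$. The function $w=\phi/g'$ satisfies $|w|\le C\ang t$ and
\[
(g'^2w')'=\cZ g'\big((1-s)K\phi+sb\big).
\]
Near $\pm\infty$, $g'^2w'$ is constant, and the growth bound forces it to vanish. So $w$ attains its maximum. If the maximum is positive, the strong maximum principle makes $w$ a positive constant, which contradicts the equation. Hence $\phi\le0$, and $b\ge0$ gives $\phi=0$.
\end{proof}

\begin{proposition}\label{lin}
For small $\eps$, the operator $\cL_1:X\to Y$ is invertible, and its inverse is bounded uniformly in $\eps$ and $\mathbf a$.
\end{proposition}

\begin{proof}
We first prove $\|\phi\|_X\le C\|\cL_s\phi\|_Y$, uniformly in $s$. Note that $|\pi_j\phi|\le C\mm_0\sup|\phi|/\BB$. By interior $W^{2,r}$ and Schauder estimates, it therefore suffices to bound $\sup|\phi|/\BB$.

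Let $\mathcal K$ be the union of the supports of the $\cZ_j$. Outside $\mathcal K$ we have $\cL_s=\cL$. For $\eta>0$, the quotient $|\phi|/((1+\eta R^\theta)\BB)$ attains its maximum. If this happens outside $\mathcal K$, Lemma \ref{bar} bounds the maximum by $C\|\cL_s\phi\|_Y$. Letting $\eta\to0$, we get
\begin{equation}\label{mp}
\sup\frac{|\phi|}\BB\le C\|\cL_s\phi\|_Y+\sup_{\mathcal K}\frac{|\phi|}\BB .
\end{equation}

Suppose that the estimate fails. Then there are $\eps_i\to0$, $\mathbf a_i$, $s_i$ and $\phi_i$ with $\sup|\phi_i|/\BB=1$ and $\|\cL_{s_i}\phi_i\|_Y\to0$. By \eqref{mp}, $|\phi_i(x_i)|\ge\frac12\BB(x_i)$ at some $x_i\in\mathcal K$. Centre the coordinates $(y,t)$ on the layer near $x_i$, and divide $\phi_i$ by $\BB(x_i)$. We have $\nabla h_j\to0$, $\ell\to\infty$ and $\Phi\to g$. So a subsequence converges locally in $C^1$ to a nonzero function as in Lemma \ref{liou}. The terms $\pi_j\phi_i$ pass to the limit by dominated convergence. This is a contradiction.

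The operator $\cL_0$ is local and has the global barrier of Lemma \ref{bar}. It is therefore surjective; in case (E), use an exhaustion by balls. The method of continuity in $s$ completes the proof.
\end{proof}

\subsection{The auxiliary equation}
Let $\mathcal N(\phi)=-W'(U+\phi)+W'(U)+W''(U)\phi$. We solve
\begin{equation}\label{aux}
S(U+\phi)=S(U)+\cL\phi+\mathcal N(\phi)=\sum_j\cZ_j\,\pi_j\phi,
\end{equation}
that is, $\phi=-\cL_1^{-1}(S(U)+\mathcal N(\phi))$.

On a fixed ball of $X$ we have $|\phi|\le C\mm\vv$, with $\mm\le\eps^\theta$. So $|U+\phi|<1$. Since $|W^{(i)}(u)|\le C(1-u^2)^{p-i}$,
\[
\mathcal N(\phi)=O_0(\mm^2\omega^{-\beta-2}),\qquad\|\mathcal N(\phi)-\mathcal N(\phi')\|_Y\le C\eps^\theta\|\phi-\phi'\|_X .
\]
By Lemma \ref{err} and the contraction principle, \eqref{aux} has a solution $\phi=\phi(\mathbf a)$ with
\begin{equation}\label{phi}
\phi=O_2(\mm\,\omega^{-\beta}).
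\end{equation}
For small $\eps$ it is unique in any fixed large ball. By uniqueness and the Arzel\`a--Ascoli theorem, $\mathbf a\mapsto\phi(\mathbf a)$ is continuous on $\mathcal B$ for the $C^2_{loc}$ topologies.

\subsection{The bifurcation equation}
Multiply \eqref{aux} by $Z_j$ and integrate in $z$. With $\kappa_0=\int\cZ g'>0$, this gives
\begin{equation}\label{pi}
\Delta_\Sigma\pi_j\phi-\kappa_0\pi_j\phi=-\Pi_j,
\end{equation}
where
\[
\Pi_j=\int\big(S(U)+\mathcal N(\phi)\big)Z_j\,dz+\Big[\int Z_j\,\cL\phi\,dz-\Delta_\Sigma\pi_j\phi\Big].
\]
In case (E), $\pi_j\phi$ tends to zero at infinity. So in both cases $\Pi_j=0$ implies $\pi_j\phi=0$, by the maximum principle. If this holds for all $j$, then $U+\phi$ solves \eqref{AC}.

We have $\int\mathcal N(\phi)Z_j=\mathcal O(\mm_0^2)$. The bracket in $\Pi_j$ equals
\[
\int\phi\,\big(\partial_z^2-W''(U)\big)Z_j+\int Z_j\big(\Delta_z-\Delta_\Sigma-H_z\partial_z\big)\phi-\int\big(2\nabla_yZ_j\cdot\nabla_y\phi+\phi\,\Delta_\Sigma Z_j\big).
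\]
By \eqref{Phig}, $(\partial_z^2-W''(U))Z_j=O_0(\omega^{-\beta-3}(\omega/\ell)^q)$. So the first integral is $\mathcal O(\mm_0\ell^{-q}\log\ell)$. On the support of $Z_j$ we have $|z|/R+|\nabla h_j|\le C\delta$. So the other two integrals are $\mathcal O(\delta\mm_0)$, and
\[
\delta\mm_0=\ell R^{-2}\,R^{2\alpha-1+\theta}.
\]
Together with \eqref{proj}, this shows that
\begin{equation}\label{Pi}
(-1)^j\Pi_j=\sigma Jh_j+P_j-P_{j-1}+\mathcal O(R^{\alpha-2-\tau_0}),
\end{equation}
for some $\tau_0>0$ that does not depend on $\tau$.

We now fix $\tau\in(0,\alpha)$ with $3\tau\le\tau_0$ and $2\tau\le\alpha\theta_1$. Passing from balls of radius $1$ to balls of radius $cR$ costs at most a factor $CR^\tau$ in the H\"older norm. So the remainder in \eqref{Pi} is bounded in $\|\cdot\|_{0,\alpha-2-2\tau}$.

By \eqref{JT}, \eqref{EL} and the choice of $\kappa_*$, the expression $\sigma Jh_j+\kappa D_j^{-q}-\kappa D_{j-1}^{-q}$ vanishes for $\mathbf a=0$. Here the terms with $D_0$ and $D_k$ are omitted. Using Lemma \ref{prof}(iv) and Taylor's formula, we obtain
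\[
\frac{(-1)^j}\sigma\Pi_j=\big(J\mathbf a+H^{-q-1}B\mathbf a\big)_j+f_j(\mathbf a),\qquad\|\mathbf f(\mathbf a)\|_{0,\alpha-2-2\tau}\le C .
\]
Thus $\|\mathbf f(\mathbf a)\|_{0,\alpha-2-\tau}\le C\eps^\tau$. By Lemma \ref{inv} with $\gamma=\alpha-\tau$, the map $\mathbf a\mapsto-\mathcal G\mathbf f(\mathbf a)$ sends $\mathcal B$ into itself and is continuous in $C^2_{loc}$. In that topology $\mathcal B$ is convex and compact. The Schauder--Tychonoff theorem gives a fixed point, at which every $\Pi_j$ vanishes.

We have found a solution $u=U+\phi$ of \eqref{AC} satisfying \eqref{phi}. It is smooth by elliptic regularity. In each cell, $u$ is bounded away from zero for $|t|\ge1$, and $|u_z|\ge c$ for $|t|\le1$. Hence its zero set consists of $k$ graphs $z=h_j+O(\mm_0)$.

\section{The Morse index}\label{s6}

For $\eta\in\R$ and functions $\vartheta$ on $\Sigma$, set
\[
\mathcal Q_\eta(\vartheta)=\int_\Sigma(1-\eta)|\nabla\vartheta|^2-\big(V+\mu H^{-q-1}+\eta R^{-2}\big)\vartheta^2 .
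\]
The index of this form is not changed by the dilation. In this section, $o(1)$ tends to zero with $\eps$, uniformly on $M$.

\begin{proposition}\label{red}
Let $\eta>0$, and let $\eps$ be small. For compactly supported functions, not necessarily invariant, the following hold.
\begin{enumerate}
\item[(i)] There is a linear map $\psi\mapsto(\vartheta_1,\dots,\vartheta_k)$ such that $Q_u(\psi)\ge\sigma\sum_je_j^2\,\mathcal Q_\eta(\vartheta_j)$.
\item[(ii)] There is a linear map $\vartheta\mapsto\psi$ such that $Q_u(\psi)\le\sigma\big(\sum_je_j^2\big)\mathcal Q_{-\eta}(\vartheta)$.
\end{enumerate}
\end{proposition}

\subsection{An approximate ground state}
Let $\cL_u=\Delta-W''(u)$. Put $b_0=b_k=0$, and for $1\le j<k$,
\[
b_j=-(e_j+e_{j+1})\mathsf P'(D_j)=\sigma\iota_j(e_j+e_{j+1})H^{-q-1}(1+o(1))\asymp R^{-2}.
\]
In the $j$-th cell write $\tilde u=(-1)^{j-1}u$. For $|z|\le L$ define
\begin{gather*}
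\Psi=e_j\big(\chi_j\tilde u_z+(1-\chi_j)\Phi_t\big)+\Xi,\\
\Xi=-b_j\,\chi_+(t)\,Y_{P_j}(t)+b_{j-1}(1-\chi_+(t))\,Y_{P_{j-1}}(t).
\end{gather*}

Differentiate the identity $G_{\mathsf P(D)}(t)=G_{\mathsf P(D)}(D-t)$ in $t$ and in $D$. With $P=P_j$, this gives
\[
e_jG_P'(t)-b_jY_P(t)=e_{j+1}G_P'(D_j-t)-b_jY_P(D_j-t).
\]
Since $G_P'$ is even and $Y_P$ is odd, the definitions in adjacent cells agree near their common boundary. Thus $\Psi\in C^2$. By Lemma \ref{prof}(iii) and \eqref{phi}, $\Psi\asymp\omega^{-\beta-1}$. Moreover, $\Psi=e_jg'(t)(1+o(1))$ for bounded $t$.

\begin{lemma}\label{gs}
The function $\mathcal V=\cL_u\Psi/\Psi$ satisfies $|\mathcal V|\le o(1)\,\omega^{-2}$. Moreover, integrating in $z$ over the part $|z|\le L$ of the $j$-th cell,
\[
\int|\mathcal V|\Psi^2\,dz\le CR^{-2},\qquad\int\mathcal V\Psi^2\,dz=\sigma e_j^2\big(V+\mu H^{-q-1}\big)+o(1)R^{-2}.
\]
\end{lemma}

\begin{proof}
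Differentiate the equation for $\tilde u$ in $z$, using \eqref{fermi}:
\[
\cL_u\tilde u_z=(\partial_zH_z)\tilde u_z-(\partial_z\Delta_z)\tilde u .
\]
On the support of $\chi_j$ we have $|\nabla_y^2u|\le C\mm_0\omega^{-\beta-2}$ and $|\nabla_yu|\le C\delta\omega^{-\beta-1}$. Also $\mm_0R=o(1)$. Hence, on this support,
\begin{equation}\label{uz}
\cL_u\tilde u_z=V\tilde u_z+o(1)R^{-2}\omega^{-\beta-1}.
\end{equation}

By \eqref{phi}, $W''(u)-W''(U)=O(\mm\,\omega^{-2})$. By Lemma \ref{prof}(ii), $\Xi=O_2(R^{-2}\omega^{\beta+2})$. Computing as in \eqref{Sin}, we find
\begin{align}
\cL_u\Xi&=\big(\partial_t^2-W''(\Phi)\big)\Xi+O(\mm R^{-2}\omega^\beta),\label{Xi}\\
\cL_u\Phi_t&=O(\mm\,\omega^{-\beta-3})\qquad\text{for }|t|\ge1.\label{Phit}
\end{align}

The first term on the right of \eqref{Xi} vanishes for $|t|\ge1$ and is $O(R^{-2})$. By \eqref{wron}, its integral against $\Psi$ is
\[
e_j\big[\Xi_tg'-\Xi g''\big]_{t=-1}^{t=1}+o(1)R^{-2}=e_j(b_j+b_{j-1})+o(1)R^{-2}.
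\]
By \eqref{PF}, this equals $\sigma e_j^2\mu H^{-q-1}+o(1)R^{-2}$. The second term in \eqref{Xi} is present only where $\omega\le C\ell$. It is $O(\mm\,\omega^{-2})\Psi$, and its integral against $\Psi$ is $O(\mm_0R^{-2}\log\ell)=o(1)R^{-2}$.

For $|t|\le c_1\ell$ we have $\Psi=e_j\tilde u_z+\Xi$, and \eqref{uz} contributes $\sigma e_j^2V+o(1)R^{-2}$ to the integral. For $|t|\ge c_1\ell$, \eqref{uz}, \eqref{Xi}, \eqref{Phit} and \eqref{phi} give $|\mathcal V|\le C\mm\,\omega^{-2}$. This region contributes at most $CR^{-\theta}\ell^{-q-1}=CR^{-2-\theta}$.

The same estimates give the two bounds on $|\mathcal V|$.
\end{proof}

\subsection{Proof of Proposition \ref{red}}
Choose smooth functions $\xi_1,\xi_2$ of $\log|z|/\log R$ with $\xi_1^2+\xi_2^2=1$. We require $\xi_1=1$ for $|z|\le R^{1/2}$, and $\xi_1=0$ outside $\{|z|<R^{3/4}\}$. The function $E=|\nabla\xi_1|^2+|\nabla\xi_2|^2$ satisfies
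\[
E\le C\omega^{-2}(\log R)^{-2},\qquad\int E\Psi^2\,dz\le CR^{-(q+1)/2}=o(1)R^{-2}.
\]
So Lemma \ref{gs} also holds for $\mathcal V_1=\mathcal V+E$.

On the support of $\xi_2$ we have $W''(u)\ge c\,\omega^{-2}\ge E$. Therefore, writing $\xi_1\psi=\Psi w$,
\[
Q_u(\psi)=Q_u(\xi_1\psi)+Q_u(\xi_2\psi)-\int E\psi^2\ge\int\Psi^2\big(|\nabla w|^2-\mathcal V_1w^2\big).
\]
For $|z|\le L$, the metric and the volume element agree with those of $\Sigma\times\R$ up to a factor $1+o(1)$.

Fix a large $t_0$, put $\sigma_0=\int_{-t_0}^{t_0}g'^2$, and define
\[
\vartheta_j(y)=\frac1{\sigma_0}\int_{-t_0}^{t_0}g'(t)^2\,w(y,h_j(y)+t)\,dt .
\]
The following integrals are taken in $z$ over the $j$-th cell. Since $\nabla h_j=o(1)$, Jensen's inequality gives
\[
\sigma_0e_j^2|\nabla\vartheta_j|^2\le(1+o(1))\int\Psi^2|\nabla_yw|^2+o(1)\int\Psi^2w_z^2 .
\]
Since $\Psi^2\asymp\ang t^{-q}$, the one-dimensional Hardy inequality gives
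\[
\int\omega^{-2}\Psi^2(w-\vartheta_j)^2\le C(t_0)\int\Psi^2w_z^2,
\]
with a constant independent of the length of the cell. For any $\eta'\in(0,1)$, we also have
\[
\int\mathcal V_1\Psi^2w^2\le\vartheta_j^2\int\big(\mathcal V_1+\eta'|\mathcal V_1|\big)\Psi^2+\frac2{\eta'}\int|\mathcal V_1|\Psi^2(w-\vartheta_j)^2 .
\]
By Lemma \ref{gs} and Hardy's inequality, the last term is $o(1)\int\Psi^2w_z^2$, so it can be absorbed. Choosing first $t_0$ large and $\eta'$ small, and then $\eps$ small, we obtain (i).

For (ii), take $\psi=\Psi\xi_1\vartheta(y)$. Then
\[
Q_u(\psi)=\int\Psi^2\big(|\nabla(\xi_1\vartheta)|^2-\mathcal V\xi_1^2\vartheta^2\big).
\]
Apply Lemma \ref{gs}, the bounds on $E$, and $\int\Psi^2dz=\sigma e_j^2+o(1)$ in each cell. The region $\xi_1\neq1$ contributes only $o(1)R^{-2}$ to $\int\mathcal V\Psi^2dz$, by the proof of Lemma \ref{gs}. This gives (ii). \qed

\subsection{Consequences}
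In case (E), suppose first that \eqref{cond} holds, and take $H$ satisfying \eqref{strict}. Since $V+\mu H^{-q-1}\le CR^{-2}$, we have $\mathcal Q_\eta\ge0$ for small $\eta$. By Proposition \ref{red}(i), $u$ is stable.

Suppose next that $\lambda+\mu\Gamma>d^2$. We have $s^2(V+\mu H^{-q-1})\to\lambda+\mu\Gamma$. So, for small $\eta$, $\mathcal Q_{-\eta}$ is negative on $s^{-d}\chi((\log s-t')/t'')$, provided $t''$ is large and then $t'$ is large. There are infinitely many such functions with disjoint supports. By Proposition \ref{red}(ii), $u$ has infinite index. This proves Theorem \ref{thE}(iii).

In case (C), $\mathcal Q_0$ is nondegenerate. Hence $\mathcal Q_\eta$ has the same index for small $\eta$, and Proposition \ref{red}(i) gives the index bound of Theorem \ref{thC}.

\section{Estimate of the energy and conclusion}\label{s7}

By Lemma \ref{err} and \eqref{phi}, $e(u)\le C\omega^{-q}$ everywhere. For fixed $t_0$, in each cell,
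\[
e(u)=g'(t)^2+O(R^{-\theta})\qquad\text{for }|t|\le t_0 .
\]
So the $k$ strips $|t|\le t_0$ carry energy $k\int_{-t_0}^{t_0}g'^2+O(R^{-\theta})$ per unit area of $\Sigma$. They lie at distance $O(R^\alpha)$ from $\Sigma$. The rest of the tube carries at most $Ct_0^{1-q}$ per unit area. Outside the tube, $e(u)\le CR^{-q}$.

In case (E), the region outside the tube contributes $o(r^N)$ to the energy in $B_r$, and $r^{-1}\Sigma\to C$ with multiplicity one. Letting $r\to\infty$ and then $t_0\to\infty$ gives Theorem \ref{thE}(ii). In case (C), that region contributes $O(\eps^{q-N-1})=o(\eps^{-N})$. Undoing the dilation, and letting $\eps\to0$ and then $t_0\to\infty$, gives the convergence in Theorem \ref{thC}. The zero set was described at the end of Section \ref{s5}. This completes the proofs of Theorems \ref{thE} and \ref{thC}.

\begin{proof}[Proof of Corollary \ref{cor}]
Consider the metrics $dz^2+\varphi(z)^2g_{S^N}$, where $\varphi$ is an even function with $\varphi(0)=1$, obtained from $\cos z$ by a small perturbation supported near $0$. The equator is totally geodesic, and $V=-N\varphi''(0)$ is a constant, which can take any value near $N$. The constant $H=V^{-1/(q+1)}$ solves \eqref{JT}, and
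\[
J+\mu'H^{-q-1}=\Delta_{S^N}+(1+\mu')V .
\]
If $V\ne N$ is close to $N$, these operators are invertible for all the finitely many eigenvalues $\mu'$ of $B$.

Those eigenvalues include $0$ and $q$. By the implicit function theorem, first the minimal hypersphere and then the solution $H$ persist for all nearby metrics. The invertibility conditions and the instability persist as well. Theorem \ref{thC} therefore applies on an open set of metrics. Metrics near the round one have positive sectional curvature, and bumpy metrics are dense \cite{Wh}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdPW} O. Agudelo, M. del Pino, J. Wei, Higher-dimensional catenoid, Liouville equation, and Allen--Cahn equation, Int. Math. Res. Not. (2016), 7051--7102.

\bibitem{AKR} O. Agudelo, M. Kowalczyk, M. Rizzi, Doubling construction for $O(m)\times O(n)$ invariant solutions to the Allen--Cahn equation, arXiv preprint, November 2019.

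\bibitem{AR} O. Agudelo, M. Rizzi, $k$-ended $O(m)\times O(n)$ invariant solutions to the Allen--Cahn equation with infinite Morse index, J. Funct. Anal. 283 (2022).

\bibitem{BS} F. Bethuel, D. Smets, Slow motion for equal depth multiple-well gradient systems: the degenerate case, Discrete Contin. Dyn. Syst. 33 (2013).

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.

\bibitem{CM} O. Chodosh, C. Mantoulidis, Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates, Ann. of Math. 191 (2020).

\bibitem{DdPW} J. D\'avila, M. del Pino, J. Wei, Nonlocal $s$-minimal surfaces and Lawson cones, J. Differential Geom. 109 (2018).

\bibitem{dPKW} M. del Pino, M. Kowalczyk, J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, Ann. of Math. 174 (2011), 1485--1569.

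\bibitem{dPKWY} M. del Pino, M. Kowalczyk, J. Wei, J. Yang, Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature, Geom. Funct. Anal. 20 (2010), 918--957.

\bibitem{DFV} S. Dipierro, A. Farina, E. Valdinoci, Density estimates for degenerate double-well potentials, arXiv:1709.08888.

\bibitem{G1} C. Gui, J. Jin, Y. Liu, K. Wang, J. Wei, M. Zhao, Finite Morse index solutions of the Allen--Cahn equation I: Natural energy growth in every dimension, arXiv:2612.20838.

\bibitem{G2} Finite Morse index solutions of the Allen--Cahn equation II: Blowdown multiplicity, companion paper to \cite{G1}, arXiv:2612.28762.

\bibitem{HS} R. Hardt, L. Simon, Area minimizing hypersurfaces with isolated singularities, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{JL} D. Joseph, T. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Rational Mech. Anal. 49 (1973).

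\bibitem{L1} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$, arXiv:2609.21680.

\bibitem{L2} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, Sheeting property and rigidity for stable solutions to the Allen--Cahn equation, arXiv:2610.08499.

\bibitem{LN} C. Loewner, L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in Contributions to Analysis, Academic Press, 1974.

\bibitem{OAI} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint, 2026.

\bibitem{PR} F. Pacard, M. Ritor\'e, From constant mean curvature hypersurfaces to the gradient theory of phase transitions, J. Differential Geom. 64 (2003).

\bibitem{PW} F. Pacard, J. Wei, Stable solutions of the Allen--Cahn equation in dimension 8 and minimal cones, J. Funct. Anal. 264 (2013), 1131--1167.

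\bibitem{Sa} O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009), 41--78.

\bibitem{WW} K. Wang, J. Wei, Finite Morse index implies finite ends, Comm. Pure Appl. Math. 72 (2019), 1044--1119.

\bibitem{Wh} B. White, On the bumpy metrics theorem for minimal submanifolds, Amer. J. Math. 139 (2017).

\end{thebibliography}
\end{document}
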